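\documentclass[reqno,11pt]{article}
\usepackage[margin=1.25in,a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\S\thesection.}{1ex}{}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Neu}{\mathrm{N}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\disk}{\mathbb{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{P\'olya's inequalities for the Aharonov--Bohm disk\\ via the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
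We give a short proof of the inequalities of P\'olya type obtained by Filonov, Levitin, Polterovich and Sher for the Dirichlet and magnetic Neumann eigenvalues of the Aharonov--Bohm operator on the disk. It rests on the maximum modulus principle, applied in the order of the Bessel function, and needs neither bounds on Bessel phases nor a computer.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $\disk\subset\mathbb{R}^2$ be the unit disk, and let
\[
\mathcal{A}_\alpha:=\left(-\ir\nabla-\alpha\mathbf{A}\right)^2,\qquad \mathbf{A}(x):=|x|^{-2}(-x_2,x_1),
\]
be the \emph{Aharonov--Bohm operator} on $\disk$, with flux $\alpha$ and with the pole at the centre. Gauge transformations and reflections reduce any flux to one in $\left[0,\frac12\right]$. The variables separate, and the eigenvalues of $\mathcal{A}_\alpha$ under the Dirichlet and the magnetic Neumann boundary conditions are, respectively,
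\begin{equation}\label{eq:eig}
j_{|m-\alpha|,k}^2\qquad\text{and}\qquad\bigl(j'_{|m-\alpha|,k}\bigr)^2,\qquad m\in\mathbb{Z},\ k\in\mathbb{N},
\end{equation}
see \cite[\S5.2]{FH} and \cite[\S B.3]{CPS}. Here $j_{\nu,k}$ and $j'_{\nu,k}$ enumerate the positive zeros of the Bessel function $J_\nu$ and of $J'_\nu$, except that the list for $J_0'$ starts with $j'_{0,1}=0$. We write $\lambda_n^\Dir(\alpha)$ and $\lambda_n^\Neu(\alpha)$, $n\in\mathbb{N}$, for the two families \eqref{eq:eig} in non-decreasing order, and put
\[
\mathcal{N}^\Dir(\lambda;\alpha):=\#\left\{n:\lambda_n^\Dir(\alpha)\le\lambda^2\right\},\qquad
\mathcal{N}^\Neu(\lambda;\alpha):=\#\left\{n:\lambda_n^\Neu(\alpha)\le\lambda^2\right\}.
\]

P\'olya \cite{Pol} conjectured that for the Laplacian on a planar domain the leading term of Weyl's law, which is $\lambda^2/4$ for $\disk$, always lies between the Dirichlet and the Neumann counting functions. Frank and Hansson \cite{FH} asked whether the Dirichlet bound survives an Aharonov--Bohm flux. For the disk, Filonov, Levitin, Polterovich and Sher settled the case $\alpha=0$ in \cite{FLPS}, and then proved the following two theorems in \cite{AB}.

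\begin{theorem}\label{thm:D}
For every $\alpha\in\left[0,\frac12\right]$ and every $\lambda>0$,
\[
\mathcal{N}^\Dir(\lambda;\alpha)<\frac{\lambda^2}{4}.
\]
In other words, $\lambda^\Dir_n(\alpha)>4n$ for all $n\in\mathbb{N}$.
\end{theorem}

\begin{theorem}\label{thm:N}
For every $\alpha\in\left[0,\frac12\right]$ and every $\lambda\ge j'_{\alpha,1}$,
\[
\mathcal{N}^\Neu(\lambda;\alpha)>\frac{\lambda^2}{4}.
\]
Moreover, $\lambda^\Neu_{n+1}(\alpha)<4n$ for all $n\in\mathbb{N}$.
\end{theorem}

The proofs in \cite{AB} use uniform bounds on the Bessel phase functions to pass to shifted lattice points under a convex curve, and then estimate the number of those points. The Neumann problem is treated in three ranges of $\lambda$, one of them by computer.

Our aim is to prove both theorems more simply. We fix $\lambda$ and consider the non-negative zeros $a_k$ of $\nu\mapsto J_\nu(\lambda)$ and the positive zeros $b_k$ of $\nu\mapsto J'_\nu(\lambda)$. One lemma on bounded analytic functions yields both of the inequalities
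\begin{equation}\label{eq:two}
\sum_k(2a_k+1)<\frac{\lambda^2}{4}<\sum_k a_k+\sum_k b_k.
\end{equation}
The left one implies Theorem \ref{thm:D} at once, see \S\ref{sec:D}. The right one implies Theorem \ref{thm:N} after an elementary comparison of $b_k$ with $a_k$, see \S\ref{sec:N}. The only lattice points we count are the integers in an interval.

\begin{remark}
Several new proofs are known for $\alpha=0$. Li \cite{Li1} replaced the computer-assisted step of \cite{FLPS} by Rayleigh--Ritz estimates, and Tang and Wang \cite{TW} have announced the Dirichlet inequality for all bounded simply connected domains. Closest to this note are the works of Baur \cite{B1,B2} and, in the Dirichlet case, Speciel \cite{Sp}. They also use zeros with respect to the order, and obtain $\lambda^2/4$ from an exact sum rule over all such zeros, negative ones included. Their passage from the sum rule to P\'olya's inequality uses the proportionality of $J_{-\nu}$ and $J_\nu$, which holds only for integer $\nu$. Baur also reports exact counting formulae for non-zero flux; we do not use them, and we are not aware of a derivation of Theorems \ref{thm:D} and \ref{thm:N} from them. For the Dirichlet problem on Aharonov--Bohm annuli see \cite{Li2}.
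\end{remark}

\begin{remark}
Our tools come from scattering theory. Counting the eigenvalues of a radial problem through sums of critical angular momenta goes back to Glaser, Grosse and Martin \cite{GGM}; see \cite{CKMW} for two dimensions. Apart from its strictness, the right inequality in \eqref{eq:two} is the case $V(t)=\lambda^2\mathrm{e}^{-2|t|}$ of the classical bound $\sum|E_j|^{1/2}\ge\frac14\int V$ for the negative eigenvalues of $-\dr^2/\dr t^2-V$ on the line \cite{ZF,GGM,Sch}. We include its proof, which is the usual argument with the transmission coefficient. The conservation law behind the left inequality is a counterpart of the unitarity relation for the Zakharov--Shabat system \cite{ZS}, and Lemma \ref{lem:max} is a form of Julia's lemma. What we believe to be new is the left inequality in \eqref{eq:two} and the deduction of the two theorems from \eqref{eq:two}.
\end{remark}

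Only textbook properties of Bessel functions are assumed. These are the power series, Bessel's equation, the recurrence relations, Lommel's integral, and the following facts \cite[\S10.21(i),(iv)]{DLMF}: each of $j_{\nu,k}$ and $j'_{\nu,k}$ is a continuous, strictly increasing function of $\nu\in[0,+\infty)$, and
\begin{equation}\label{eq:inter}
\nu\le j'_{\nu,1}<j_{\nu,1}<j'_{\nu,2}<j_{\nu,2}<\cdots.
\end{equation}

\section{Proof of Theorem \ref{thm:D}}\label{sec:D}

Fix $\lambda>0$, and let $M:=\#\{k:j_{0,k}\le\lambda\}$. Define $a_1>\dots>a_M\ge0$ by $j_{a_k,k}=\lambda$. By monotonicity, $j_{\nu,k}\le\lambda$ holds for $\nu\ge 0$ exactly when $k\le M$ and $\nu\le a_k$. A closed interval of length $2a$ contains at most $2a+1$ integers, so \eqref{eq:eig} gives
\[
\mathcal{N}^\Dir(\lambda;\alpha)=\sum_{k=1}^M\#\{m\in\mathbb{Z}:|m-\alpha|\le a_k\}\le\sum_{k=1}^M(2a_k+1).
\]
Theorem \ref{thm:D} is therefore a consequence of the next statement, in which the flux no longer appears.

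\begin{prop}\label{prop:D}
For every $\lambda>0$,
\[
\sum_{k=1}^M(2a_k+1)<\frac{\lambda^2}{4}.
\]
\end{prop}

We deduce it from a lemma which will serve for the Neumann problem as well. Either of the two lists of points in it may be empty.

\begin{lemma}\label{lem:max}
Let $F$ be meromorphic in $\mathbb{C}$ and not rational. Suppose that $|F|\le1$ on the imaginary axis and that, for some $c\in\mathbb{R}$,
\[
F(z)=1-\frac{c}{z}+O\left(|z|^{-2}\right)\qquad\text{as }|z|\to\infty,\ \Re z\ge0.
\]
Suppose also that the poles $p_l$ of $F$ in the half-plane $\Re z>0$ are all real and simple, and let $z_k$ be some distinct positive zeros of $F$. Then
\[
2\sum_k z_k-2\sum_l p_l<c.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:max}]
Both lists are finite, since $F\to1$ at infinity in the half-plane. The function
\[
\Theta(z):=F(z)\prod_k\frac{z+z_k}{z-z_k}\prod_l\frac{z-p_l}{z+p_l}
\]
is holomorphic for $\Re z\ge0$, and $|\Theta|=|F|\le1$ on the imaginary axis. At infinity,
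\[
\Theta(z)=1-\frac{\delta}{z}+O\left(|z|^{-2}\right),\qquad \delta:=c-2\sum_k z_k+2\sum_l p_l.
\]
As $F$ is not rational, $\Theta$ is not constant, so $|\Theta|<1$ for $\Re z>0$ by the maximum modulus principle. Thus $h:=1-\Re\Theta$ is a positive harmonic function there. Harnack's inequality for the half-plane gives $h(s)\ge h(1)/s$ for $s\ge1$, whence $\delta=\lim_{s\to+\infty}sh(s)\ge h(1)>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
For complex $z\ne-1,-2,\dots$, the normalised Bessel function
\begin{equation}\label{eq:y}
y_z(x):=\Gamma(z+1)\left(\frac{x}{2}\right)^{-z}J_z(x)=\sum_{n=0}^\infty\frac{(-x^2/4)^n}{n!\,(z+1)\cdots(z+n)}
\end{equation}
solves
\begin{equation}\label{eq:ode}
y_z''+\frac{2z+1}{x}\,y_z'+y_z=0,\qquad y_z(0)=1,\quad y_z'(0)=0,
\end{equation}
where primes denote derivatives in $x$. Put $f(z):=y_z(\lambda)$. This function is meromorphic in $\mathbb{C}$ and vanishes at each $a_k$. It is not rational, because it has a pole at $-n$ for every integer $n>\lambda$: indeed, $J_{-n}(\lambda)=(-1)^nJ_n(\lambda)\ne0$ by \eqref{eq:inter}.

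If $\Re z\ge-\frac12$, then $|z+n|\ge|z|$ for all $n\in\mathbb{N}$. Hence the series \eqref{eq:y} shows that
\begin{equation}\label{eq:asym}
f(z)=1-\frac{\lambda^2}{4z}+O\left(|z|^{-2}\right),\qquad y_z'(\lambda)=O\left(|z|^{-1}\right)\qquad\text{as }|z|\to\infty,\ \Re z\ge-\tfrac12.
\end{equation}
Next, by \eqref{eq:ode},
\[
\frac{\dr}{\dr x}\left(|y_z|^2+|y_z'|^2\right)=-\frac{2(2\Re z+1)}{x}\,|y_z'|^2.
\]
For $\Re z=-\frac12$ the quantity $|y_z|^2+|y_z'|^2$ is thus identically equal to one, and so $|f(z)|\le1$ on this line. It remains to apply Lemma \ref{lem:max} to $F(z)=f\left(z-\frac12\right)$, with $c=\lambda^2/4$, the zeros $z_k=a_k+\frac12$, and no poles.
\end{proof}

\section{Proof of Theorem \ref{thm:N}}\label{sec:N}

We keep the notation of \S\ref{sec:D}. Let $K:=\#\{k:j'_{0,k}<\lambda\}\ge1$; by \eqref{eq:inter}, $K$ equals $M$ or $M+1$. Define $b_1>\dots>b_K>0$ by $j'_{b_k,k}=\lambda$. As before, monotonicity and \eqref{eq:eig} give
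\begin{equation}\label{eq:count}
\#\left\{n:\lambda_n^\Neu(\alpha)<\lambda^2\right\}=\sum_{k=1}^K n_k,\qquad n_k:=\#\{m\in\mathbb{Z}:|m-\alpha|<b_k\}.
\end{equation}
An open interval of length $2b$ contains at least $2b-1$ integers, so
\begin{equation}\label{eq:nk}
n_k\ge\max\{2b_k-1,\,0\}.
\end{equation}

We first establish the companion of Proposition \ref{prop:D}.

\begin{prop}\label{prop:N}
For every $\lambda>0$,
\[
\sum_{k=1}^M a_k+\sum_{k=1}^K b_k>\frac{\lambda^2}{4}.
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Put
\[
g(z):=y_z(\lambda)+\frac{\lambda}{z}\,y_z'(\lambda)=\Gamma(z)\left(\frac{\lambda}{2}\right)^{-z}\lambda J_z'(\lambda).
\]
We check that Lemma \ref{lem:max} applies to $F:=1/(fg)$. By \eqref{eq:asym}, $F$ has the required expansion with $c=-\lambda^2/2$. Like $f$, the function $g$ has a pole at $-n$ for every integer $n>\lambda$, because $J_n'(\lambda)\ne0$ by \eqref{eq:inter}. Hence $F$ is not rational.

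Let $z=s+\ir t\ne0$ with $s\ge0$. The function $u(x):=x^zy_z(x)$ satisfies Bessel's equation $(xu')'=(z^2/x-x)u$. Therefore
\[
W(x):=\Im\left(xu'\overline{u}\right)=x^{2s}\Im\left((zy_z+xy_z')\overline{y_z}\right)
\]
obeys
\begin{equation}\label{eq:W}
W'(x)=2st\,\frac{|u(x)|^2}{x},\qquad W(\lambda)=\lambda^{2s}\Im\left(zg(z)\overline{f(z)}\right).
\end{equation}

If $s=0$, then $W(\lambda)=W(0+)=t$, which means that $\Re\bigl(g(z)\overline{f(z)}\bigr)=1$. Thus $|F|\le1$ on the imaginary axis, the origin being included by continuity.

If $s>0$, then $W(0+)=0$, and \eqref{eq:W} yields
\[
|f(z)g(z)|\ge|t|\cdot\frac{2s}{|z|\lambda^{2s}}\int_0^\lambda\frac{|u(x)|^2}{x}\,\dr x.
\]
The factor multiplying $|t|$ is positive and continuous in $z$. So in the open half-plane $fg$ vanishes only on the real axis, and only to first order. The poles of $F$ there are consequently real and simple. They are the positive solutions $\nu$ of $J_\nu(\lambda)J'_\nu(\lambda)=0$, that is, the $b_k$ and the non-zero $a_k$. Lemma \ref{lem:max}, with an empty list of zeros, now gives $-2\sum a_k-2\sum b_k<-\lambda^2/2$.
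\end{proof}

To make up for the term $-1$ in \eqref{eq:nk}, we need to know that $b_k$ is sufficiently far to the right of $a_k$.

\begin{lemma}\label{lem:gap}
We have
\begin{alignat}{2}
j'_{\nu+1,k}&<j_{\nu,k}&\qquad&\text{for }\nu\ge0,\ k\in\mathbb{N},\label{eq:gap1}\\
j'_{\nu+3/2,1}&<j_{\nu,1}&&\text{for }\nu>\tfrac14.\label{eq:gap2}
\end{alignat}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Write $\kappa:=\nu+1$. By the recurrences $J_\kappa'=J_\nu-\frac{\kappa}{x}J_\kappa$ and $J_\nu'=\frac{\nu}{x}J_\nu-J_\kappa$,
\begin{equation}\label{eq:rec}
xJ'_\kappa(x)=-\kappa J_\kappa(x)=\kappa J'_\nu(x)\qquad\text{at }x=j_{\nu,k}.
\end{equation}
Thus $J'_\kappa$ has the sign $(-1)^k$ at $j_{\nu,k}$ for each $k$, and it is positive for small $x>0$. It therefore has at least $k$ zeros in $(0,j_{\nu,k})$, which is \eqref{eq:gap1}.

For \eqref{eq:gap2}, let $\mu:=\kappa+\frac12$ and $\ell:=j_{\nu,1}$. The number $(j'_{\mu,1})^2$ is the lowest eigenvalue of the radial Neumann problem of order $\mu$ on $(0,1)$. By the variational principle, it suffices to find a test function $\phi$ with
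\[
Q:=\int_0^1\left(\phi'^2+\frac{\mu^2}{r^2}\phi^2-\ell^2\phi^2\right)r\,\dr r<0.
\]
Take $\phi(r):=rv(r)$, where $v(r):=J_\kappa(\ell r)$. By \eqref{eq:rec}, $v'(1)=-\kappa v(1)\ne0$. By Lommel's integral \cite[(10.22.5)]{DLMF},
\[
\int_0^1v^2r\,\dr r=\frac12\left(J_\kappa(\ell)^2-J_\nu(\ell)J_{\kappa+1}(\ell)\right)=\frac{v(1)^2}{2}.
\]
We write $r\phi'^2=rv^2+(r^2v)'\,rv'$ and integrate the last term by parts, using $(rv')'=(\kappa^2/r-\ell^2r)v$. The terms containing $\ell^2$ cancel, leaving
\[
Q=\left(1+\mu^2-\kappa^2\right)\int_0^1v^2r\,\dr r+v(1)v'(1)=\left(\frac14-\nu\right)\frac{v(1)^2}{2}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:N}]
If $j'_{\alpha,1}\le\lambda<2$, then $\mathcal{N}^\Neu(\lambda;\alpha)\ge1>\lambda^2/4$. Let $\lambda\ge2$. We claim that
\begin{equation}\label{eq:claim}
\sum_{k=1}^K n_k\ge\sum_{k=1}^M a_k+\sum_{k=1}^K b_k.
\end{equation}
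For $k\le M$, inequality \eqref{eq:gap1} with $\nu=a_k$ reads $j'_{a_k+1,k}<\lambda=j'_{b_k,k}$. Hence $b_k>a_k+1$, and by \eqref{eq:nk},
\begin{equation}\label{eq:row}
n_k\ge2b_k-1>a_k+b_k,\qquad k=1,\dots,M.
\end{equation}
If $K=M$, this proves \eqref{eq:claim}. If $K=M+1$, we still have to account for $b_K$.
\begin{description}
\item[Case 1: $M=0$.] Proposition \ref{prop:N} gives $b_1>\lambda^2/4\ge1$, so $n_1\ge2b_1-1>b_1$.
\item[Case 2: $M\ge1$.] Here $K\ge 2$, so $\lambda>j'_{0,2}=j_{1,1}$ and $a_1>1$. By \eqref{eq:gap2} with $\nu=a_1$ we have $b_1>a_1+\frac32$, which improves \eqref{eq:row} for $k=1$ to $n_1>a_1+b_1+\frac12$. Averaging the two lower bounds in \eqref{eq:nk} gives $n_K\ge b_K-\frac12$. Adding these two inequalities to \eqref{eq:row} for $k=2,\dots,M$, we obtain \eqref{eq:claim}.
\end{description}
Together, \eqref{eq:count}, \eqref{eq:claim} and Proposition \ref{prop:N} show that
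\[
\mathcal{N}^\Neu(\lambda;\alpha)\ge\#\left\{n:\lambda_n^\Neu(\alpha)<\lambda^2\right\}>\frac{\lambda^2}{4}\qquad\text{for all }\lambda\ge2.
\]
Finally, taking $\lambda=2\sqrt{n}$ with $n\in\mathbb{N}$, we find more than $n$ eigenvalues strictly below $4n$. Thus $\lambda^\Neu_{n+1}(\alpha)<4n$.
\end{proof}

\end{document}
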